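# A one-substitution proof that the polar map conserves energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan, McLaren and Quispel proved that the polar discretization of $\ddot x=-K\nabla W(x)$, with $\deg W\le 4$, has a rational first integral in every dimension. We prove this with one substitution and time reversal, without computing the change of any quantity over a step. The same proof handles nonhomogeneous potentials directly and gives a closed formula for their integral. A related symmetry argument gives a short proof of the recent extension by Gießing and Suris to equations of any order.

## 1. Introduction

### The theorem

Let $P$ be a polynomial of degree at most $d$ on $\mathbb R^n$. Its *polar form* $\operatorname{pol}_dP$ is the unique function of $d$ points that is symmetric, affine in each point, and equal to $P$ on the diagonal [6]. It is obtained by homogenizing $P$ to degree $d$, taking the associated symmetric multilinear form, and setting the extra coordinates equal to $1$.

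Let $K$ be a symmetric $n\times n$ matrix, invertible unless stated otherwise, and let $W$ be a polynomial of degree at most $4$. Put
$$\langle u,v\rangle=u^\top K^{-1}v,\qquad V=4\operatorname{pol}_4W .$$
The equation $\ddot x=-K\nabla W(x)$ has Hamiltonian $H(x,p)=\frac12p^\top Kp+W(x)$. Its *polar map* $(x_0,x_1)\mapsto(x_1,x_2)$ with step size $h$ is defined by
$$x_0-2x_1+x_2=-h^2K\operatorname{pol}_3\nabla W(x_0,x_1,x_2). \tag{1}$$
Equation (1) is *reversible*: it is unchanged when $x_0$ and $x_2$ are exchanged.

As usual for rational maps, identities below are asserted wherever the inverses in them exist. The main theorem of McLachlan, McLaren and Quispel is the following.

**Theorem 1** ([1, Theorem 1]). *Let $W$ be a homogeneous quartic. Put $M=M(x,y)=I+h^2KV(x,y,\cdot,\cdot)$ and*
$$F(x,y)=\langle y-x,\,M^{-1}(y-x)\rangle-\tfrac12\langle x,\,(M^{-1}-I)y\rangle. \tag{2}$$
*Then (1) implies $F(x_0,x_1)=F(x_1,x_2)$.*

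They also obtain an integral for nonhomogeneous $W$, and an invariant measure. Theorem 2 below covers both.

### Previous proofs

Hone and Quispel [2] introduced the scheme (1) and found its integral and measure for $n=1$.

The proof in [1] expands $F(x_1,x_2)-F(x_0,x_1)$ by the discrete product rule and collects the terms into three groups whose sum vanishes. Nonhomogeneous potentials are then reached by adding a variable, perturbing the resulting singular matrix, and taking a limit.

The simplest previous proof that I know is due to Suris [3, Theorem 2]. He splits $W$ into homogeneous parts $W_k$. He pairs (1) with $x_3$, pairs the next equation of the orbit with $x_0$, and rewrites both degree by degree using Euler's theorem. The difference of the two equations telescopes, showing that
$$S=\langle x_0+x_2,x_1\rangle-2\langle x_0,x_2\rangle+h^2\sum_k(4-k)\operatorname{pol}_3W_k(x_0,x_1,x_2) \tag{3}$$
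is conserved. For a homogeneous quartic the last sum disappears and the computation is short. Gießing and Suris [4] extended this method in 2026 to equations of any order.

### What is new

Suris's route to Theorem 1 has two parts:

1. Prove that $S$ is conserved, using two consecutive equations and four points of the orbit.
2. Eliminate $x_2$ by means of (1) and check that $S=2F(x_0,x_1)$.

We show that **the first part can be omitted altogether**. The expression $S$ is symmetric in $x_0,x_2$, and $F$ is symmetric in its two arguments. So the identity $S=2F$ already implies conservation. Once $F$ is factored, this identity is a single substitution.

The resulting proof uses one equation and three points. It needs no subtraction of consecutive equations and no telescoping. For nonhomogeneous $W$ it needs no splitting by degree, no Euler identity and no limit.

The integrals themselves are known. The contributions here are this proof, the symmetric closed formula (7) for general $W$, and the short proof for all orders in Section 5. The principle that a map preserves a function because it is a product of two involutions that each preserve it is familiar from QRT maps [5]. For $n=1$ the polar map is a QRT map [2].

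## 2. Proof of Theorem 1

The matrix $MK=K+h^2KV(x,y,\cdot,\cdot)K$ is symmetric. Hence so is the bilinear form $\langle u,M^{-1}v\rangle=u^\top(MK)^{-1}v$. Using this form as the product in the identity $2(y-x)^2-xy=-(2x-y)(2y-x)$, we can write (2) as
$$2F(x,y)=\langle x,y\rangle-\langle 2x-y,\;M^{-1}(2y-x)\rangle. \tag{4}$$
Since $M(x,y)=M(y,x)$, we have $F(x,y)=F(y,x)$.

Equation (1) reads $x_0-2x_1+x_2=-h^2KV(x_0,x_1,x_2,\cdot)$, that is, $M(x_0,x_1)\,x_2=2x_1-x_0$. Substituting in (4) gives
$$2F(x_0,x_1)=\langle x_0,x_1\rangle-\langle 2x_0-x_1,\,x_2\rangle=\langle x_0+x_2,x_1\rangle-2\langle x_0,x_2\rangle .$$
The reversed triple $(x_2,x_1,x_0)$ also satisfies (1), and it gives the same right-hand side. Therefore
$$F(x_0,x_1)=F(x_2,x_1)=F(x_1,x_2).\qquad\blacksquare$$

## 3. Arbitrary potentials of degree at most four

The function $V$ is symmetric and affine in each argument, so we can write
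$$h^2V(x,y,u,v)=c+b^\top(u+v)+u^\top Av. \tag{5}$$
Here the scalar $c$, the vector $b$ and the symmetric matrix $A$ are symmetric functions of $(x,y)$. Put $M=I+KA$.

The gradient $\nabla_vV(x,y,u,v)$ is independent of $v$, and is symmetric and affine in each of $x,y,u$. Differentiating $4W(x)=V(x,x,x,x)$ shows that it equals $\nabla W$ on the diagonal. It is therefore $\operatorname{pol}_3\nabla W(x,y,u)$. Thus (1) reads
$$x_0-2x_1+x_2=-K(b+Ax_2),\qquad\text{that is,}\qquad Mx_2=2x_1-x_0-Kb, \tag{6}$$
with $b,A,M$ evaluated at $(x_0,x_1)$.

**Theorem 2.** *Let $W$ be any polynomial of degree at most $4$, and define $F$ by*
$$2F(x,y)=c+\langle x,y\rangle-\big\langle 2x-y-Kb,\;M^{-1}(2y-x-Kb)\big\rangle. \tag{7}$$

*(a) $F$ is a first integral of the polar map.*

*(b) On solutions of (1),*
$$F(x_0,x_1)=\langle x_1-x_0,\,x_2-x_1\rangle+\tfrac12h^2V(x_0,x_1,x_1,x_2). \tag{8}$$
*In particular, $F(x,x+hKp)/(2h^2)=H(x,p)+O(h)$, so $F/(2h^2)$ is a modified energy.*

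*(c) The polar map preserves the volume form $dx_0\,dx_1/\det M(x_0,x_1)$ on $\mathbb R^{2n}$. This holds also for singular $K$.*

For a homogeneous quartic, $b=0$ and $c=0$, and (7) reduces to (4).

*Proof of (a).* The matrix $MK=K+KAK$ is symmetric, so $F(x,y)=F(y,x)$ as before. Substitute (6) in (7), and note that $c+b^\top x_2=h^2V(x_0,x_1,x_2,0)$ by (5):
$$\begin{aligned}2F(x_0,x_1)&=c+\langle x_0,x_1\rangle-\langle 2x_0-x_1-Kb,\,x_2\rangle\\&=\langle x_0+x_2,x_1\rangle-2\langle x_0,x_2\rangle+h^2V(x_0,x_1,x_2,0).\end{aligned} \tag{9}$$
Both (1) and the last line are unchanged by $x_0\leftrightarrow x_2$. Hence $F(x_0,x_1)=F(x_2,x_1)=F(x_1,x_2)$. $\blacksquare$

*Proof of (b).* By (5) and (6),
$$h^2V(x_0,x_1,x_2,0)=h^2V(x_0,x_1,x_2,x_1)+\langle x_1,\,x_0-2x_1+x_2\rangle .$$
Inserting this in (9) gives (8).

Now take $x_0=x$ and $x_1=x+hKp$. Since $A$ and $b$ are $O(h^2)$, equation (6) gives $x_2-x_1=hKp+O(h^2)$. So (8) equals $h^2p^\top Kp+2h^2W(x)+O(h^3)$. $\blacksquare$

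*Proof of (c).* This is the argument of [1, Proposition 1], included for completeness. Let $R$ be the left side of (1) minus the right side. By (6), $\partial R/\partial x_2=M(x_0,x_1)$. By reversibility, $\partial R/\partial x_0=M(x_1,x_2)$. Hence $\partial x_2/\partial x_0=-M(x_0,x_1)^{-1}M(x_1,x_2)$, and the Jacobian determinant of the map is
$$\det\begin{pmatrix}0&I\\ \partial x_2/\partial x_0&\partial x_2/\partial x_1\end{pmatrix}=\det\Big(-\frac{\partial x_2}{\partial x_0}\Big)=\frac{\det M(x_1,x_2)}{\det M(x_0,x_1)}.\qquad\blacksquare$$

This completes the proofs of the main results. They do not depend on the remaining sections.

## 4. Complements

**Agreement with Suris's quantity.** Since $V$ is affine in its last argument,
$$V(x,x,x,0)=4W(x)-x^\top\nabla W(x)=\sum_k(4-k)W_k(x).$$
By uniqueness of polar forms, $V(x_0,x_1,x_2,0)=\sum_k(4-k)\operatorname{pol}_3W_k(x_0,x_1,x_2)$. So (9) is exactly the identity $2F=S$.

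**Agreement with [1] for nonhomogeneous $W$.** Differentiating $4W(x)=V(x,x,x,x)$ twice gives $A=\frac{h^2}{3}\operatorname{pol}_2\operatorname{Hess}W$. So the measure in (c) is that of [1, Proposition 3].

The integral in [1, Section 6] is defined by a limit. One homogenizes $W$ with a variable $z$, replaces $K$ by $\operatorname{diag}(K,\varepsilon)$, evaluates (2) at $z_0=z_1=1$, and lets $\varepsilon\to0$. To compute this limit, apply (8) to the extended system. The only term containing $1/\varepsilon$ is $(z_1-z_0)(z_2-z_1)/\varepsilon$, which is zero. The extended matrix $M$ tends to a block triangular matrix with diagonal blocks $M(x_0,x_1)$ and $1$, so the third point tends to $(x_2,1)$. The limit is therefore the right side of (8) for the original system. Thus (7) is a closed formula for the integral of [1].

**Singular $K$.** The integrals in [1, 3, 4] require $K$ to be invertible, but (8) extends to singular $K$. Hamilton's equation $\dot x=Kp$ confines the velocity to $L=\operatorname{im}K$. The corresponding discrete condition $x_1-x_0\in L$ is preserved by (1). On such orbits the right side of (8) is conserved, with $K^{-1}$ read as $(K|_L)^{-1}$.

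To see this, write $x_k=a+y_k$ with $a$ fixed and $y_k\in L$. Since $K$ vanishes on $L^\perp$ and polar forms commute with translation and restriction, the $y_k$ satisfy (1) on $L$ for the invertible matrix $K|_L$ and the potential $y\mapsto W(a+y)$. The matrix $M$ of this system is $M|_L$, which is invertible whenever $M$ is. Now apply Theorem 2(a) and (b) on $L$.

## 5. Equations of any order, and the origin of formula (7)

The exchanges $x_0\leftrightarrow x_2$ and $x\leftrightarrow y$ used above come from two reflections of a square. Their product is a rotation, and this rotational symmetry persists in every order.

Let $m\ge1$, let $K$ be invertible with $K^\top=(-1)^mK$, and let $\deg W\le m+2$. Keep the notation $\langle u,v\rangle=u^\top K^{-1}v$ and put $V=(m+2)\operatorname{pol}_{m+2}W$. The polar discretization of $x^{(m)}=-K\nabla W(x)$ is
$$\sum_{i=0}^m(-1)^{m-i}\binom mi x_i=-h^mK\operatorname{pol}_{m+1}\nabla W(x_0,\dots,x_m). \tag{10}$$
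Define
$$\Phi(x_0,\dots,x_{m+1})=h^mV(x_0,\dots,x_{m+1})+\sum_{0\le i<j\le m+1}\gamma_{j-i}\langle x_j,x_i\rangle,\qquad \gamma_r=(-1)^{r-1}\binom m{r-1}.$$

**Theorem 3** (Gießing and Suris [4]). *The quantity $\Phi(x_0,\dots,x_m,0)$ is conserved along solutions of (10).*

*Proof.* The function $\Phi$ is invariant under cyclic shifts of its arguments. Indeed, moving $x_0$ to the end only replaces each term $\gamma_j\langle x_j,x_0\rangle$ by $\gamma_{m+2-j}\langle x_0,x_j\rangle$, and this multiplies each of the two factors by $(-1)^m$.

Also, $\Phi$ is affine in its last argument. As in Section 3, the gradient of $V$ in that argument is $\operatorname{pol}_{m+1}\nabla W$. The gradient of the sum is $K^{-1}$ times the left side of (10). So (10) says exactly that $\Phi(x_0,\dots,x_m,\cdot)$ is constant. Along a solution,
$$\Phi(x_0,\dots,x_m,0)=\Phi(x_0,\dots,x_m,x_{m+1})=\Phi(x_1,\dots,x_{m+1},x_0)=\Phi(x_1,\dots,x_{m+1},0).\qquad\blacksquare$$

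As in Section 4, $V(x_0,\dots,x_m,0)=\sum_k(m+2-k)\operatorname{pol}_{m+1}W_k$. Hence, with $W(0)=0$, our quantity is $(-h)^m$ times that of [4], whose potential is $U=(-1)^mW$. For $m=1$ it gives the integral of Kahan's method found in [7].

This argument rests on the same symmetry of polar forms as [3, 4, 8], but avoids the telescoping and subset sums of [4]. Cyclically invariant polarizations were used by Dahlby and Owren [9] to construct conservative multistep schemes.

Finally, for $m=2$, equation (5) gives
$$\Phi(u,x,y,v)=c+\langle x,y\rangle+\langle u,Mv\rangle-\langle u,\,2y-x-Kb\rangle-\langle 2x-y-Kb,\,v\rangle .$$
This function of $(u,v)$ has a unique critical point, at which $Mv=2y-x-Kb$. Its critical value is the right side of (7), which explains the form of $F$.
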